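\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathscr{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Beurling--Deny criterion for $L^p$-dissipativity and
quasi-commutativity without the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.}
Let $L$ be the operator associated with an arbitrary closed sectorial
form on a space of vector-valued functions. A necessary and sufficient
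condition for the contractivity of $e^{-tL}$ in $L^p$ for all $p$ near
$2$ is obtained: truncations preserve the domain of the form, and the
small and large parts of a function are almost orthogonal, with a power
rate. For self-adjoint $L$ this is a criterion for contractivity in at
least one $L^p$ with $p\neq2$. Inside the interval of contractivity both
the Poisson operator and the semigroup are shown to quasi-commute with
the map $u\mapsto|u|^{p/2-1}u$. We illustrate the results by the Lam\'e
system, by general boundary conditions and by operators of higher order.}

\bigskip

\section{Introduction}

This paper deals with a closed sectorial form $\D[u,v]$ in the space
$L^2$ of $\C^N$-valued functions on a measure space. Its domain is
denoted by $V$ and the associated operator by $L$. The quantity
$\D[u]=\Re\D[u,u]$ plays the role of the Dirichlet integral. We call the
form \emph{$L^p$-dissipative} if the operators $e^{-tL}$, $t>0$, do not
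increase the $L^p$-norm. The composition operators of interest are the
truncations and the powers
\[
 T_\lambda v=\min(|v|,\lambda)\,\frac{v}{|v|},\qquad
 \Phi_p\circ v=|v|^{p/2-1}v .
\]

Cialdea and Maz'ya \cite{CM09} studied the Poisson operator $P$ of a
real scalar self-adjoint equation of the second order. They proved that
$\D[\Phi\circ Ph]$ and $\D[P(\Phi\circ h)]$ are comparable if
$\Psi=\Phi'\geq0$ satisfies the reverse Cauchy inequality
\begin{equation}\label{rci}
 (b-a)\int_a^b\Psi^2\,dt\leq C_0\Big(\int_a^b\Psi\,dt\Big)^2
 \qquad\text{for all }a<b,
\end{equation}
and that for smooth coefficients this condition is necessary. Their proof
rests on the positivity of a boundary kernel, that is, on the maximum
principle. The Stroock--Varopoulos inequality \cite{V} and Maz'ya's
conductor inequality \cite{M} are usually derived in the same
framework. It is described by the criterion of Beurling and
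Deny \cite{BD}, extended to the present setting by Ouhabaz \cite{O}: the
form is $L^\infty$-dissipative if and only if $T_\lambda V\subset V$ and
\begin{equation}\label{bd}
 \Re\D[T_\lambda v,\,v-T_\lambda v]\geq0 ,\qquad v\in V,\ \lambda>0.
\end{equation}

Systems and equations with complex coefficients are as a rule
$L^p$-dissipative only for $p$ in a bounded interval. Algebraic
conditions for this are known for several classes of differential
operators \cite{CM05,CM14,CD}. For abstract forms there is Nittka's
criterion \cite{N,AES}. It consists of the inequality
$\Re\D[u,|u|^{p-2}u]\geq0$ and the invariance of $V$ under the metric
projection of $L^2$ onto the unit ball of $L^p$.

We show that the Beurling--Deny criterion has a counterpart for finite
$p$. \emph{The form is $L^p$-dissipative for all $p$ near $2$ if and only
if $T_\lambda V\subset V$ and there are $M,\e>0$ such that
\begin{equation}\label{crit}
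 |\D[T_\lambda v,\,v-T_\mu v]|+|\D[v-T_\mu v,\,T_\lambda v]|
 \leq M(\lambda/\mu)^\e\,\D[v]
\end{equation}
for all $v\in V$ and $0<\lambda\leq\mu$. A Hermitian form is
$L^p$-dissipative for some $p\neq2$ if and only if $T_\lambda V\subset V$
and, for some $M,\e>0$ and the same $v,\lambda,\mu$,}
\begin{equation}\label{crit1}
 \Re\D[T_\lambda v,\,v-T_\mu v]\geq-M(\lambda/\mu)^\e\,\D[v].
\end{equation}
No positivity, locality or regularity is assumed. In particular,
contractivity of a self-adjoint semigroup in a single $L^p$, however
close $p\neq 2$ is to $2$, makes the truncations bounded in the energy
norm. It also implies the conductor inequality.

Next, for $p$ inside the interval of dissipativity, we obtain
\[
 \D[\Phi_p\circ Ph]\leq C\,\D[P(\Phi_p\circ h)],\qquad
 \D[\Phi_p\circ e^{-tL}f]\leq C\,\D[\Phi_p\circ f],
\]
with constants independent of the domain. The second estimate appears
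to be new even for the Neumann heat equation. Inequalities of this type
are usually derived from bounds on the curvature of the space and of
its boundary \cite{BE,CFM}. We also prove that the second estimate,
with a general $\Phi$, holds uniformly for all symmetric Markov
semigroups exactly when \eqref{rci} is satisfied.

Our criterion decides whether there is an interval of dissipativity
around $2$. It does not locate the endpoints, and we do not seek the
best constants. Examples are given at the end of the paper.

\section{Preliminaries}

Let $(X,m)$ be a $\sigma$-finite measure space, $L^p=L^p(X;\C^N)$ with
the Euclidean norm in $\C^N$, $p'=p/(p-1)$, and
$\la u,v\ra=\int u\cdot\overline v\,dm$. Simple functions are assumed to
vanish outside a set of finite measure. The form $\D$ is densely defined
and closed, and
\[
 \D[u]\geq0,\qquad |\Im\D[u,u]|\leq K\,\D[u],\qquad u\in V.
\]
As for every form with these two properties,
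\begin{equation}\label{cs}
 |\D[u,v]|\leq(1+K)\,\D[u]^{1/2}\,\D[v]^{1/2}.
\end{equation}
We put $\D[u]=\infty$ for $u\notin V$. Given a real function $\phi$ on
$[0,\infty)$ with $\phi(0)=0$, and $\lambda>0$, $\tau\in\R$, we write
\[
 \phi\circ v=\phi(|v|)\frac{v}{|v|},\qquad
 \phi_\lambda(r)=\lambda\,\phi(r/\lambda),\qquad
 U_\tau v=|v|^{i\tau}v .
\]
All such expressions are zero where $v=0$. Note that
$U_\tau U_\sigma=U_{\tau+\sigma}$.

We shall approximate $L$ by the bounded operators $L_t=t^{-1}(1-R_t)$,
where $R_t=(1+tL)^{-1}$. Since $L_t=LR_t$,
\begin{equation}\label{yos}
 \la L_tv,v\ra=\D[R_tv,R_tv]+t^{-1}\|v-R_tv\|_2^2,\qquad v\in L^2 .
\end{equation}
The following facts are standard.

\begin{lemma}\label{l:app}
If $v_t\to v$ weakly in $L^2$ along a sequence $t\to0$, then
$\D[v]\leq\liminf\Re\la L_tv_t,v_t\ra$. If $u,v\in V$, then
$\Re\la L_tu,u\ra\leq(1+K)^2\D[u]$ and $\la L_tu,v\ra\to\D[u,v]$ as
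$t\to0$.
\end{lemma}

\begin{proof}
If $\Re\la L_tv_t,v_t\ra$ is bounded along a subsequence, \eqref{yos}
shows that $R_tv_t$ is bounded in $V$ and $v_t-R_tv_t\to0$ in $L^2$.
Thus $R_tv_t\to v$ weakly in $V$, which gives the first assertion.
Further, $\la L_tu,v\ra=\D[R_tu,v]$. For $v=u$ this, together with
\eqref{cs} and \eqref{yos}, gives the second assertion. Hence
$R_tu\to u$ weakly in $V$, and the third one follows.
\end{proof}

From now on $I$ is an open interval with $2\in I\subset(1,\infty)$.
Unless stated otherwise, $c$ and $C$ are positive constants depending
only on $I$, $K$, $p$ and the auxiliary functions of one variable
involved.

A linear operator $A$ will be called \emph{admissible} if it acts
boundedly and consistently in all $L^p$, $p\in I$, and
\begin{align}
 &\Re\la Au,|u|^{p-2}u\ra\geq0, && u\in L^p,\ p\in I,\label{adm1}\\
 &|\Im\la Av,v\ra|\leq K\Re\la Av,v\ra, && v\in L^2.\label{adm2}
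\end{align}
Then $\|v\|_A=(\Re\la Av,v\ra)^{1/2}$ is a continuous Hilbert seminorm
on $L^2$. If $\D$ is $L^p$-dissipative for $p\in I$, then $R_t$ is a
contraction in these spaces. So $L_t$ is admissible, by H\"older's
inequality and \eqref{yos}.

The first estimate in the next lemma is an inequality of
Stroock--Varopoulos type. A similar use of holomorphic functions in a
strip is made by Wang \cite{W} for quantum Markov semigroups.

\begin{lemma}\label{l:sv}
Let $A$ be admissible and $p\in I$. For $u\in L^p$, $v\in L^2$ and
$|\tau|\leq1$,
\begin{gather}
 c\,\|\Phi_p\circ u\|_A^2\leq\Re\la Au,|u|^{p-2}u\ra
 \leq C\,\|\Phi_p\circ u\|_A^2,\label{sv}\\
 |\la Au,|u|^{p-2}u\ra|\leq C\,\|\Phi_p\circ u\|_A^2,\label{sv2}\\
 c\,\|v\|_A\leq\|U_\tau v\|_A\leq C\,\|v\|_A .\label{group}
\end{gather}
Condition \eqref{adm2} is not needed for \eqref{sv}. If $f\in L^p$,
$g\in L^{p'}$ and $|f|\,|g|=0$ a.e., then
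\begin{equation}\label{disj}
 |\la Af,g\ra|\leq C\,\|\Phi_p\circ f\|_A^{2/p}\,
 \|\Phi_{p'}\circ g\|_A^{2/p'} .
\end{equation}
\end{lemma}

\begin{proof}
By density we may consider simple functions. For a simple $v$,
\[
 F(z)=\la A(|v|^zv),\,|v|^{-\overline z}v\ra
\]
is an entire function. Let $z$ lie in the strip defined by
$q:=2/(1+\Re z)\in I$, and put $w=|v|^zv$. Then
$|w|^{q-2}w=|v|^{-\overline z}v$, so $\Re F(z)\geq0$ by \eqref{adm1}.
By the inequalities of Harnack and Borel--Carath\'eodory, on every
compact subset of the strip
\[
 c\Re F(0)\leq\Re F(z),\qquad |F(z)-F(0)|\leq C\Re F(0).
\]
Here $\Re F(0)=\|v\|_A^2$, and \eqref{adm2} gives
$|F(0)|\leq(1+K)\|v\|_A^2$. The choice $z=2/p-1$, $v=\Phi_p\circ u$ yields
\eqref{sv} and \eqref{sv2}. The choice $z=i\tau$ yields \eqref{group}.

Now let $u=f+e^{i\alpha}|g|^{p'-2}g$, $\alpha\in\R$. Then
\[
 |u|^{p-2}u=|f|^{p-2}f+e^{i\alpha}g,\qquad
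 \Phi_p\circ u=\Phi_p\circ f+e^{i\alpha}\,\Phi_{p'}\circ g .
\]
Thus $\la Af,g\ra$ is the coefficient of $e^{-i\alpha}$ in the
trigonometric polynomial $\la Au,|u|^{p-2}u\ra$. By \eqref{sv2}, its
modulus is at most
$C(\|\Phi_p\circ f\|_A^2+\|\Phi_{p'}\circ g\|_A^2)$. Replacing $f,g$ by
$sf,g/s$ and minimizing over $s>0$, we obtain \eqref{disj}.
\end{proof}

Harnack's inequality allows $\|U_\tau v\|_A$ to grow exponentially in
$\tau$. The key point is that the growth is in fact much slower.

\begin{lemma}\label{l:growth}
For every admissible $A$ and $v\in L^2$,
\[
 \int_{\R}\|U_\tau v\|_A^2\,\frac{d\tau}{(1+\tau^2)^2}\leq C\,\|v\|_A^2 .
\]
\end{lemma}

\begin{proof}
Let $G(\theta)=|\cos\theta|^{i}\cos\theta=\sum_kg_ke^{ik\theta}$. This
function is Lipschitz and even, and $G(\theta+\pi)=-G(\theta)$. Hence
$g_{-k}=g_k$, and $g_k=0$ for even $k$. The identity
$G'\cos\theta=-(1+i)\,G\sin\theta$ means that
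\[
 (k+3+i)\,g_{k+2}=(1+i-k)\,g_k .
\]
Since $G\neq0$, no coefficient with an odd index vanishes. Moreover,
$|g_{k+2}/g_k|=1-4/k+O(k^{-2})$ as $k\to+\infty$, and so
\begin{equation}\label{gk}
 c\,k^{-2}\leq|g_k|\leq C\,k^{-2}\qquad\text{for odd }k .
\end{equation}

For $\alpha\in\R$ put
\[
 v_\alpha=\cos(\log|v|+\alpha)\,v
 =\tfrac12\big(e^{i\alpha}U_1v+e^{-i\alpha}U_{-1}v\big).
\]
Applying \eqref{group} twice, we get $\|U_1v_\alpha\|_A\leq C\|v\|_A$.
On the other hand,
\[
 U_1v_\alpha=G(\log|v|+\alpha)\,U_1v=\sum_kg_ke^{ik\alpha}\,U_{k+1}v,
\]
the series being absolutely convergent in $L^2$. Parseval's identity in
$\alpha$ and \eqref{gk} give
\[
 \sum_{k\ \mathrm{odd}}k^{-4}\,\|U_{k+1}v\|_A^2\leq C\,\|v\|_A^2 .
\]
It remains to note that $\|U_\tau v\|_A\leq C\|U_{k+1}v\|_A$ for
$k\leq\tau\leq k+2$, by \eqref{group}.
\end{proof}

\begin{lemma}\label{l:lev}
Let $A$ be admissible and $\phi\in C_0^\infty(0,\infty)$, $\phi\neq0$.
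For $v\in L^2$,
\begin{gather}
 \sup_{\lambda>0}\|\phi_\lambda\circ v\|_A\leq C\,\|v\|_A,\label{lev1}\\
 c\,\|v\|_A^2\leq\int_0^\infty\|\phi_\lambda\circ v\|_A^2\,
 \frac{d\lambda}{\lambda}\leq C\,\|v\|_A^2 .\label{lev2}
\end{gather}
The constant $C$ is uniform for $\phi$ bounded in $C^2$ and supported in
a fixed compact subset of $(0,\infty)$. The estimates \eqref{lev2} also
hold for $\phi(r)=\min(r,2)-\min(r,1)$.
\end{lemma}

\begin{proof}
Write $e^{-s}\phi(e^s)=\int_\R b(\tau)e^{i\tau s}d\tau$. Then
\[
 \phi_\lambda\circ v=\int_\R b(\tau)\,\lambda^{-i\tau}\,U_\tau v\,d\tau
\]
as a Bochner integral in $L^2$. For smooth $\phi$ the function
$(1+\tau^2)b$ is square integrable, and \eqref{lev1} follows from
Lemma \ref{l:growth} and the Cauchy inequality. By Plancherel's theorem
the integral in \eqref{lev2} equals
\[
 2\pi\int_\R|b(\tau)|^2\,\|U_\tau v\|_A^2\,d\tau .
\]
In both cases under consideration $e^{-s}\phi(e^s)$ decays exponentially
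and its second derivative is a finite measure. Hence $(1+\tau^2)b$ is
bounded, and Lemma \ref{l:growth} gives the upper estimate. Also $b$ is
real analytic and not identically zero. Integration over $|\tau|\leq1$
and \eqref{group} give the lower estimate.
\end{proof}

\section{The main result}

\begin{theorem}\label{t:nec}
Let $\D$ be $L^q$-dissipative for all $q\in I$. Then, for $v\in V$ and
$\lambda>0$, we have $T_\lambda v\in V$ and
\begin{gather}
 \D[T_\lambda v]\leq C\,\D[v],\label{trunc}\\
 c\,\D[v]\leq\int_0^\infty\D[T_{2\lambda}v-T_\lambda v]\,
 \frac{d\lambda}{\lambda}\leq C\,\D[v].\label{cond}
\end{gather}
If $p>2$ and $p,p'\in I$, then \eqref{crit} holds with $\e=1-2/p$ and
$M=M(I,K,p)$.
\end{theorem}

By duality and interpolation, a Hermitian form which is
$L^q$-dissipative for one $q\neq2$ satisfies the hypothesis, $I$ being
the interval between $q$ and $q'$.

\begin{proof}
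We first prove the estimates for an admissible operator $A$.

\emph{Step 1. Truncations.} We claim that
\begin{equation}\label{truncA}
 \|T_\lambda v\|_A\leq C\,\|v\|_A,\qquad v\in L^2,\ \lambda>0 .
\end{equation}
By homogeneity it is enough to estimate $g=v-T_1v$. We fix the following
smooth real functions, extended by zero to $\R$:
\begin{align*}
 &\phi\in C_0^\infty(1,2),\quad 0\leq\phi\leq1,\quad\max\phi=1;\\
 &\psi\in C_0^\infty(1,3),\quad\psi(2)=1;\\
 &\chi\in C_0^\infty(1/2,3/2),\quad0\leq\chi\leq1,\quad
   \chi=1\text{ on }[1,5/4];\\
 &\zeta\in C_0^\infty(0,\infty),\quad\zeta(r)=r-1\text{ on }[1/2,3/2].
\end{align*}
Then $\eta(r)=\psi(1+\phi(r))$ is a nonzero function in
$C_0^\infty(1,2)$. By the lower estimate in \eqref{lev2}, it suffices to
show that
\begin{equation}\label{goal}
 \int_0^\infty\|\eta_\lambda\circ g\|_A^2\,\frac{d\lambda}{\lambda}
 \leq C\,\|v\|_A^2,\qquad\text{where}\quad
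 \eta_\lambda\circ g=\lambda\,\eta\Big(\frac{|v|-1}{\lambda}\Big)
 \frac{v}{|v|}.
\end{equation}

Let $\lambda\geq1/8$ and put $\eta^s(r)=\eta'(r-s)$. Since
$\eta(r-1/\lambda)=\eta(r)-\int_0^{1/\lambda}\eta^s(r)\,ds$,
\[
 \|\eta_\lambda\circ g\|_A\leq\|\eta_\lambda\circ v\|_A
 +\int_0^8\|\eta^s_\lambda\circ v\|_A\,ds .
\]
Minkowski's inequality and the upper estimate in \eqref{lev2} give the
required bound for this part of the integral \eqref{goal}.

Let $\lambda<1/8$. Consider
\[
 w=\lambda\,\chi\circ v+\phi_\lambda\circ(\zeta\circ v)
 =\lambda\,\omega(|v|)\frac{v}{|v|},\qquad
 \omega=\chi+\phi(|\zeta|/\lambda)\sign\zeta .
\]
If $1+\lambda<r<1+2\lambda$, then $\omega(r)=1+\phi((r-1)/\lambda)$. For
all other $r$ we have $|\omega(r)|\leq1$. Indeed, outside $(1/2,3/2)$ the
first term of $\omega$ vanishes. On $(1/2,1]$ the two terms have opposite
signs. At the remaining points of $(1,3/2)$ the second term vanishes.
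As $\psi=0$ on $[0,1]$, it follows that
\[
 \psi_\lambda\circ w=\eta_\lambda\circ g .
\]
By \eqref{lev1},
\[
 \|\eta_\lambda\circ g\|_A\leq C\|w\|_A\leq
 C\lambda\|v\|_A+C\|\phi_\lambda\circ(\zeta\circ v)\|_A .
\]
We square this and integrate against $d\lambda/\lambda$ over $(0,1/8)$.
By \eqref{lev2} and \eqref{lev1}, the result is at most
$C\|v\|_A^2+C\|\zeta\circ v\|_A^2\leq C\|v\|_A^2$. This proves
\eqref{goal} and \eqref{truncA}.

\emph{Step 2. Other compositions.} Let $\beta$ be a Lipschitz function on
$[0,\infty)$ with $\beta(0)=0$, whose derivative has bounded variation.
Put $[\beta]=|\beta'(\infty)|+\operatorname{Var}\beta'$, so that
$[\beta_\lambda]=[\beta]$. We have
\[
 \beta\circ v=\beta'(\infty)\,v-\int_{(0,\infty)}T_\lambda v\;d\beta'(\lambda),
\]
and \eqref{truncA} implies
\begin{equation}\label{bv}
 \|\beta\circ v\|_A\leq C\,[\beta]\,\|v\|_A .
\end{equation}

\emph{Step 3. Almost orthogonality.} We show that
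\begin{equation}\label{critA}
 |\la AT_\lambda v,\,v-T_\mu v\ra|\leq C(\lambda/\mu)^{1-2/p}\|v\|_A^2 .
\end{equation}
We may take $\lambda=1$. For $\mu\leq4$ the estimate follows from
\eqref{truncA} and the analogue of \eqref{cs} for $A$. Let $\mu>4$ and
write
\[
 T_1v=\beta\circ v+\frac4\mu\,(T_{\mu/2}v-T_{\mu/4}v).
\]
The last term contributes at most $C\mu^{-1}\|v\|_A^2$ to \eqref{critA}.
The function $\beta$ equals $r$ on $[0,1]$ and $1$ on $[1,\mu/4]$, is
linear on $[\mu/4,\mu/2]$ and vanishes for $r\geq\mu/2$. Hence
$[\beta^{p/2}]\leq2p$. Further,
\[
 v-T_\mu v=\xi^1_\mu\circ v-\xi^0_\mu\circ v,\qquad
 \xi^j(r)=\frac{(r-1/2)_+^2}{r}+j\,(r-1)_+ .
\]
The second derivative of $(\xi^j)^{p'/2}$ is $O((r-1/2)^{p'-2})$ near
$1/2$ and $O(r^{p'/2-2})$ at infinity, and the first derivative has at
most one jump. Since $1<p'<2$, we get $[(\xi^j)^{p'/2}]<\infty$, and
therefore
\[
 [(\xi^j_\mu)^{p'/2}]\leq C\mu^{p'/2-1}.
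\]
The functions $\beta\circ v\in L^p$ and $\xi^j_\mu\circ v\in L^{p'}$
vanish for $|v|\geq\mu/2$ and for $|v|\leq\mu/2$, respectively. So
\eqref{disj} and \eqref{bv} give
\[
 |\la A(\beta\circ v),\,\xi^j_\mu\circ v\ra|
 \leq C\,\|v\|_A^{2/p}\big(\mu^{p'/2-1}\|v\|_A\big)^{2/p'}
 =C\mu^{2/p-1}\|v\|_A^2 ,
\]
and \eqref{critA} is proved. The adjoint $A^*$ defines the same seminorm
and is admissible for the interval of conjugate exponents, which contains
$p$. Thus \eqref{critA} also holds with the two functions interchanged.

\emph{Step 4.} Take $A=L_t$ and let $t\to0$. By Lemma \ref{l:app},
\eqref{truncA} gives $T_\lambda v\in V$ and \eqref{trunc}, and then
Step 3 gives \eqref{crit}. The estimates \eqref{cond} follow from the
last assertion of Lemma \ref{l:lev}. For the upper one we use Fatou's
lemma, and for the lower one the inequality
$\Re\la L_tu,u\ra\leq(1+K)^2\D[u]$.
\end{proof}

We now prove the converse.

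\begin{theorem}\label{t:suf}
Let $T_\lambda V\subset V$ for all $\lambda>0$. Suppose that either
\eqref{crit} holds, or $\D$ is Hermitian and \eqref{crit1} holds. Then
$\D$ is $L^p$-dissipative for $|p-2|\leq\delta$, where $\delta>0$ depends
only on $M$ and $\e$.
\end{theorem}

\begin{proof}
We may assume $\e\leq1$. In this proof $c$ and $C$ depend only on $M$ and
$\e$. Expanding $\D[v]$ and using the hypothesis with $\mu=\lambda$, we
find
\begin{equation}\label{B}
 \D[T_\lambda v]+\D[v-T_\lambda v]\leq B\,\D[v],\qquad B=1+2M .
\end{equation}

Fix $u\in V$, $\lambda>0$ and an integer $J\geq1$. Put $\lambda_0=0$,
$\lambda_k=2^k\lambda$ for $1\leq k\leq J$, and $\lambda_{J+1}=\infty$.
For $0\leq j,k\leq J$ let
\[
 u_k=T_{\lambda_{k+1}}u-T_{\lambda_k}u,\qquad d_k=\D[u_k],\qquad
 \Re\D[u_j,u_k]=h_{jk}+s_{jk},
\]
where $T_0u=0$, $T_\infty u=u$, the matrix $(h_{jk})$ is symmetric and
$(s_{jk})$ is skew-symmetric. We shall prove that, for
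$|\alpha|\leq\delta$,
\begin{equation}\label{pos}
 \Re\D\Big[u,\sum_k2^{\alpha k}u_k\Big]
 =\sum_{j,k}2^{\alpha k}(h_{jk}+s_{jk})\geq0 .
\end{equation}

We need two observations. First, let $v=\sum a_ku_k$ with $a_k>0$. Each
term $a_lu_l$ has the form $T_{\mu_2}v-T_{\mu_1}T_{\mu_2}v$ with
$0\leq\mu_1<\mu_2\leq\infty$. By \eqref{B},
\begin{equation}\label{one}
 \sum_{j,k}a_ja_kh_{jk}=\D[v]\geq B^{-2}a_l^2d_l,\qquad 0\leq l\leq J.
\end{equation}
Second, let $j<k$ and $v=u_j+\dots+u_k$. Then
$u_j=T_{\lambda_{j+1}-\lambda_j}v$ and
$u_k=v-T_{\lambda_k-\lambda_j}v$, and the ratio of these two levels does
not exceed $2^{j+1-k}$. Hence
\begin{equation}\label{two}
 \max(-h_{jk},|s_{jk}|)\leq
 e_{jk}:=M\,2^{-\e(k-j-1)}(k-j+1)\sum_{i=j}^kd_i .
\end{equation}

Let $|\alpha|\leq\gamma\leq\e/8$, $l\in\mathbb Z$ and
$a_k=2^{\alpha k/2-\gamma|k-l|}$. For $j\leq i\leq k$ we have
\[
 (a_j-a_k)^2\leq4\gamma^2(k-j)^2\,2^{\e(k-j)/2}a_i^2 ,
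\]
and so $\sum_{j<k}(a_j-a_k)^2e_{jk}\leq C\gamma^2\sum_ia_i^2d_i$. We use
the localization identity familiar from the theory of Schr\"odinger
operators. With \eqref{one} and \eqref{two} it gives
\[
 \sum_{j,k}a_k^2h_{jk}
 =\sum_{j,k}a_ja_kh_{jk}+\sum_{j<k}(a_j-a_k)^2h_{jk}
 \geq B^{-2}2^{\alpha l}d_l-C\gamma^2\sum_ia_i^2d_i ,
\]
where $d_l=0$ for $l\notin[0,J]$. Now sum over $l\in\mathbb Z$. Since
$\sum_la_k^2=\sigma2^{\alpha k}$ with
$\sigma=\sum_l4^{-\gamma|l|}\leq C/\gamma$, we obtain
\[
 \sigma\sum_{j,k}2^{\alpha k}h_{jk}\geq(B^{-2}-C\gamma)
 \sum_k2^{\alpha k}d_k .
\]
We fix $\gamma$ so small that the factor in parentheses is positive.
For the skew-symmetric part, \eqref{two} gives in the same way
\[
 \Big|\sum_{j,k}2^{\alpha k}s_{jk}\Big|
 \leq\sum_{j<k}|2^{\alpha k}-2^{\alpha j}|\,e_{jk}
 \leq C|\alpha|\sum_k2^{\alpha k}d_k .
\]
Thus \eqref{pos} holds if $|\alpha|\leq\delta$ and $\delta\leq\gamma$ is
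small enough.

Define $\Xi$ by $\Xi(0)=\Xi'(0)=0$ and $\Xi''=(2^k\lambda)^\alpha$ on
$(\lambda_k,\lambda_{k+1})$. Inequality \eqref{pos} says that
$\Re\D[u,\Xi'\circ u]\geq0$ for all $u\in V$. Since $\Xi'$ is Lipschitz,
$\Xi'\circ u$ is the gradient of the $C^1$ functional $\int\Xi(|u|)\,dm$
on $L^2$. Differentiation in $t$ shows that
\begin{equation}\label{orl}
 \int\Xi(|e^{-tL}f|)\,dm\leq\int\Xi(|f|)\,dm .
\end{equation}
Let $f$ be simple and $0<s<1$. Take $\lambda=2^{s-n}$, $J=2n$ and let
$n\to\infty$. The functions $\Xi''(r)$ are bounded by $2(1+r^\alpha)$.
They converge to the function $\omega_s$ which equals $2^{\alpha(k+s)}$
on $(2^{k+s},2^{k+s+1})$, $k\in\mathbb Z$. By Fatou's lemma, \eqref{orl}
remains true with $\Xi''=\omega_s$. Finally,
\[
 \int_0^1\omega_s(r)\,ds=r^\alpha\int_0^12^{-\alpha y}dy .
\]
Integrating \eqref{orl} in $s$, we arrive at
$\|e^{-tL}f\|_{2+\alpha}\leq\|f\|_{2+\alpha}$. The theorem follows by
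density.
\end{proof}

\textbf{Remark 1.} Put
$\operatorname{cap}E=\inf\{\D[g]:\ |g|\geq1\text{ a.e. on }E\}$. Since
$|T_{2\lambda}v-T_\lambda v|=\lambda$ where $|v|\geq2\lambda$, the
conductor inequality \eqref{cond} implies Maz'ya's capacitary inequality
\[
 \int_0^\infty\operatorname{cap}\{|v|\geq\lambda\}\,d(\lambda^2)
 \leq C\,\D[v]
\]
for every form which is $L^p$-dissipative for all $p$ near $2$.

\medskip

\textbf{Remark 2.} The boundedness of truncations alone is not
sufficient. Let $S$ be the unitary cosine transform on $(0,\infty)$ and
$L=2-S$. Then $\D[v]$ is comparable with $\|v\|_2^2$, but
$e^{-tL}=e^{-2t}(\cosh t+S\sinh t)$ is unbounded in every $L^p$, $p\neq2$.

The range of $\e$ in Theorem \ref{t:nec} is sharp up to its endpoint. Let
$q>2$, let $X$ consist of two points with masses $1$ and $\mu^2\geq1$, and
\[
 \D[u,v]=\la u,v\ra-\mu^{2/q}(u_1\overline v_2+u_2\overline v_1).
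\]
By H\"older's inequality $1-L$ is a contraction in $L^q$, so this
Hermitian form is $L^q$-dissipative. For $v=(2\mu,1)$ we have
$\D[v]\leq5\mu^2$ and $\D[T_1v,v-T_\mu v]=\mu-\mu^{1+2/q}$. Hence
\eqref{crit1} cannot hold uniformly in $\mu$ with $\e>1-2/q$.

\section{Quasi-commutativity}

Let $X$ be the union of disjoint measurable sets $\Omega$ and $\Gamma$,
and let $V_0$ consist of the functions in $V$ vanishing on $\Gamma$.
Assume the Friedrichs inequality
\begin{equation}\label{fr}
 \|v\|_2^2\leq\kappa\,\big(\D[v]+\|v\|^2_{L^2(\Gamma)}\big),\qquad v\in V .
\end{equation}
For $h\in V|_\Gamma$ the Lax--Milgram lemma gives a unique $Ph\in V$ such
that $Ph=h$ on $\Gamma$ and $\D[Ph,v]=0$ for all $v\in V_0$. The usual
Poisson operator in a bounded Lipschitz domain corresponds to
$X=\overline\Omega$, $\Gamma=\partial\Omega$, $V=W^{1,2}(\Omega)$, with
$m$ the sum of the Lebesgue and surface measures.

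\begin{theorem}\label{t:poisson}
Let $\D$ be $L^q$-dissipative for all $q\in I$ and satisfy \eqref{fr}. Let
$p\in I$ and $h\in V|_\Gamma$. Then $\Phi_p\circ Ph\in V$ if and only if
$\Phi_p\circ h\in V|_\Gamma$, and in this case
\[
 c\,\D[P(\Phi_p\circ h)]\leq\D[\Phi_p\circ Ph]
 \leq C\,\D[P(\Phi_p\circ h)].
\]
The constants depend only on $I$, $K$ and $p$.
\end{theorem}

\begin{proof}
If $v\in V$ and $g=v|_\Gamma$, then $\D[Pg,Pg]=\D[Pg,v]$. By \eqref{cs},
$\D[Pg]\leq(1+K)^2\D[v]$. This gives the left inequality when
$\Phi_p\circ Ph\in V$.

Suppose that $\Phi_p\circ h\in V|_\Gamma$, so that
$h\in L^2(\Gamma)\cap L^p(\Gamma)$. Let $0<t<1$. The operator
\[
 A=L_t+t=(t+t^{-1})-t^{-1}R_t
\]
is admissible. Its compression to $\Omega$ is invertible in every
$L^q(\Omega)$, $q\in I$, by the Neumann series. Hence each
$g\in L^q(\Gamma)$ has a unique extension $P_tg\in L^q$ with $AP_tg=0$ in
$\Omega$. The operator $\Lambda g=(AP_tg)|_\Gamma$ satisfies
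\[
 \la\Lambda g,|g|^{q-2}g\ra_\Gamma=\la AP_tg,|P_tg|^{q-2}P_tg\ra .
\]
So $\Lambda$ is admissible on $\Gamma$, with the same $I$ and $K$, and
$\|g\|_\Lambda=\|P_tg\|_A$. Applying \eqref{sv} to $A$ and to $\Lambda$,
we find
\begin{equation}\label{pt}
 \|\Phi_p\circ P_th\|_A\leq C\,\|P_t(\Phi_p\circ h)\|_A
 \leq C(1+K)\,\|P(\Phi_p\circ h)\|_A .
\end{equation}
The last step is the argument of the first paragraph, applied to $A$.

It remains to let $t\to0$. By \eqref{yos} and \eqref{fr} for $R_tv$,
\begin{equation}\label{fr2}
 \|v\|_2^2\leq\kappa_1\big(\|v\|_A^2+\|v\|_{L^2(\Gamma)}^2\big),
 \qquad v\in L^2,
\end{equation}
with $\kappa_1$ independent of $t$. The function $w_t=Ph-P_th$ vanishes on
$\Gamma$, and therefore
\begin{equation}\label{wt}
 \la Aw_t,w_t\ra=\la APh,w_t\ra=\D[Ph,R_t^*w_t]+t\la Ph,w_t\ra .
\end{equation}
The first equality, Lemma \ref{l:app} and \eqref{fr2} show that
$\|w_t\|_A$ and $\|w_t\|_2$ are bounded. By \eqref{yos} for $L^*$, the
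family $R_t^*w_t$ is bounded in $V$ and $R_t^*w_t-w_t\to0$ in $L^2$. Its
weak limit points thus belong to $V_0$, and the right-hand side of
\eqref{wt} tends to zero. By \eqref{fr2}, $P_th\to Ph$ in $L^2$, and
along a sequence also a.e. The functions $\Phi_p\circ P_th$ are bounded
in $L^2$ by \eqref{pt} and \eqref{fr2}. Along this sequence they converge
weakly to $\Phi_p\circ Ph$. Lemma \ref{l:app} and \eqref{pt} complete
the proof.
\end{proof}

\begin{theorem}\label{t:heat}
Let $\D$ be $L^q$-dissipative for all $q\in I$, and let $p\in I$. Then
\[
 \D[\Phi_p\circ e^{-tL}f]\leq C\,\D[\Phi_p\circ f]
\]
for all $f\in L^p$ and $t>0$, where $C$ depends only on $I$, $K$ and $p$.
\end{theorem}

\begin{proof}
As $s\to0$, the operators $e^{-tL_s}$ converge to $e^{-tL}$ strongly in
$L^2$ and hence, by interpolation, in $L^p$. In view of Lemma \ref{l:app}
it is enough to prove the estimate for an admissible operator $A$.

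By \eqref{sv} and \eqref{sv2}, there is $\vartheta>0$, depending only on
$I,K,p$, such that $\Re\la zAw,|w|^{p-2}w\ra\geq0$ for $w\in L^p$ and
$|\arg z|\leq\vartheta$. For these $z$ the operator $e^{-zA}$ is a
contraction in $L^p$. Put $u=e^{-tA}f$. The function
\[
 H(z)=\|f\|_p\|u\|_p^{p-1}-\Re\la e^{-zA}f,|u|^{p-2}u\ra
\]
is harmonic and nonnegative in the sector. Therefore
\[
 \Re\la Au,|u|^{p-2}u\ra\leq|\nabla H(t)|\leq C\,t^{-1}H(t).
\]
Further, with $v=\Phi_p\circ f$,
\[
 H(t)\leq\|f\|_p^{p-1}(\|f\|_p-\|u\|_p)\leq\Re\la f-u,|f|^{p-2}f\ra
 \leq C\Re\la v-e^{-tA}v,v\ra .
\]
The last step is \eqref{sv} for the operator $1-e^{-tA}$, which satisfies
\eqref{adm1}. Put $Z=\Re\la v-e^{-tA}v,v\ra$ and
$Y=\int_0^t\|e^{-sA}v\|_A^2\,ds$. Then
\[
 Y=\tfrac12\big(\|v\|_2^2-\|e^{-tA}v\|_2^2\big)\leq Z
 =\int_0^t\Re\la Ae^{-sA}v,v\ra\,ds\leq(1+K)(tY)^{1/2}\|v\|_A .
\]
Hence $Z\leq(1+K)^2t\,\|v\|_A^2$, and the left inequality in \eqref{sv}
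gives $\|\Phi_p\circ u\|_A\leq C\|\Phi_p\circ f\|_A$.
\end{proof}

For symmetric Dirichlet forms we can describe all increasing $C^1$
functions $\Phi$ for which such an estimate holds. In the next theorem
$N=1$, the function $\Psi\geq0$ is continuous on $\R$,
$\Phi(t)=\int_0^t\Psi$, and $\Phi(f)$ is the ordinary composition. The
proof uses dissipativity in complex time, as in \cite{LP,CM21}, for a
convex function obtained by an averaging of Beurling--Ahlfors type
\cite{BA}.

\begin{theorem}\label{t:markov}
If $\Psi$ satisfies \eqref{rci}, then
\begin{equation}\label{mk}
 \D[\Phi(e^{-tL}f)]\leq C_1\,\D[\Phi(f)]
\end{equation}
with $C_1=\pi^2C_0^2/2$, for every symmetric Dirichlet form, every real
$f\in L^2\cap L^\infty$ and $t>0$. Conversely, if \eqref{mk} holds in all
these cases with some $C_1$, then \eqref{rci} holds with $C_0=C_1$.
\end{theorem}

\begin{proof}
Let $S$ be a symmetric sub-Markov operator, such as $R_s$ or $e^{-tL}$.
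Let $w$ be a simple function with nonzero values $z_1,\dots,z_n$, and put
$z_0=0$. There are $\kappa_{ij}\geq0$ such that
\begin{equation}\label{rep}
 \la(1-S)F(w),G(w)\ra=\sum_{i<j}\kappa_{ij}\,
 (F(z_i)-F(z_j))\overline{(G(z_i)-G(z_j))}
\end{equation}
for all $F,G$ vanishing at $0$. So inequalities between such products of
increments pass to the left-hand sides, and by approximation to
non-simple $w$.

Let $\Xi''=\Psi^2$, $\Xi(0)=\Xi'(0)=0$, and
\[
 W(a+ib)=\frac12\int_{-1}^1\Xi(a+bs)\,ds .
\]
This function is convex and nonnegative on $\C$. On the real axis
$W=\Xi$ and $\nabla W=\Xi'$, the gradient being viewed as a complex
number. Put $g(s)=\Psi(a+bs)$ on $[-1,1]$, and let $s_0$ be the center of
mass of $g^2ds$ (any point if $g=0$). The Hessian $\mathcal H$ of $W$ at
$a+ib$ satisfies
\[
 2\sqrt{\det\mathcal H}=\|g\|_2\,\|(s-s_0)g\|_2
 \geq\frac{\|g\|_1^2}{2\pi}\geq\frac{\|g\|_2^2}{\pi C_0}
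 \geq\frac{\tr\mathcal H}{\pi C_0},
\]
by Carlson's inequality and \eqref{rci}. If $\mathcal H\neq0$, the cosine
of the angle between a vector and its image under $\mathcal H$ is at
least $2\sqrt{\det\mathcal H}/\tr\mathcal H$. Hence, with
$\vartheta=1/(\pi C_0)$, all the numbers
\[
 (z_1-z_2)\,\overline{(\nabla W(z_1)-\nabla W(z_2))}
\]
lie in the closed sector $|\arg z|\leq\pi/2-\vartheta$. The same is true
of the Moreau envelopes $W_\rho(z)=\min_y(W(y)+|z-y|^2/2\rho)$, because
$\nabla W_\rho(y+\rho\nabla W(y))=\nabla W(y)$. These have Lipschitz
gradients and increase to $W$ as $\rho\downarrow0$. By \eqref{rep} with
$S=R_s$, $s\to0$, the numbers $\la Lw,\nabla W_\rho(w)\ra$ lie in the same
sector. Consequently $\int W_\rho(e^{-zL}f)\,dm$ does not increase along
the rays with $|\arg z|\leq\vartheta$, and on these rays
$\int W(e^{-zL}f)\,dm\leq\int\Xi(f)\,dm$.

Put $u=e^{-tL}f$. By the convexity of $W$, the harmonic function
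\[
 H(z)=\int(\Xi(f)-\Xi(u))\,dm-\Re\la e^{-zL}f-u,\,\Xi'(u)\ra
\]
is nonnegative for $|\arg z|<\vartheta$. Harnack's inequality in this
sector and the convexity of $\Xi$ give
\[
 \la Lu,\Xi'(u)\ra\leq\frac{\pi}{2\vartheta t}\,H(t)
 \leq\frac{\pi^2C_0}{2t}\,\la f-e^{-tL}f,\,\Xi'(f)\ra .
\]
By \eqref{rep} and the Cauchy inequality, the left-hand side is at least
$\D[\Phi(u)]$. By \eqref{rep} and \eqref{rci}, the last scalar product is
at most
\[
 C_0\la(1-e^{-tL})\Phi(f),\Phi(f)\ra\leq C_0\,t\,\D[\Phi(f)].
\]
This proves \eqref{mk}.

For the converse take $X=[0,1]$, $m=dx+t^2(\delta_0+\delta_1)$ and
$\D[u]=\int_0^1|u'|^2dx$. Given $a<b$ and $\rho>0$, let $f\in C^1[0,1]$ be
such that $f(0)=a$, $f(1)=b$ and $\Phi(f)+\rho f$ is affine. Then
$\D[\Phi(f)]\leq(\int_a^b(\Psi+\rho))^2$. For $u=e^{-tL}f$ the spectral
theorem gives $\|u-f\|_2^2\leq t\,\D[f]$ and $\|Lu\|_2^2\leq\D[f]/t$. As
$t\to\infty$, it follows that $u(0)\to a$, $u(1)\to b$ and $u''\to0$ in
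$L^2(0,1)$. Thus $u\to a+(b-a)x$ in $C^1$, and
$\D[\Phi(u)]\to(b-a)\int_a^b\Psi^2$. It remains to use \eqref{mk} and let
$\rho\to0$.
\end{proof}

\textbf{Example 1.} Let $\Omega\subset\R^n$ be a bounded Lipschitz domain,
$V=W^{1,2}(\Omega;\C^n)$, and let
\[
 \D[u]=\int_\Omega\big(|\nabla u|^2+\gamma\,|\dive u|^2\big)dx,\qquad\gamma>0,
\]
be the Hermitian form of the Lam\'e system. We recall the computation
from \cite{CM14}. Let $\varkappa=1-2/p$, $v=\Phi_p\circ u$ and
$\eta=|v|^{-1}v\otimes\nabla|v|$. The real part of the integrand of
$\D[u,|u|^{p-2}u]$ equals
\[
 |\nabla v|^2+\gamma|\dive v|^2-\varkappa^2\big(|\eta|^2+\gamma|\tr\eta|^2\big)
 \geq\big(1-\varkappa^2(1+\gamma)\big)|\nabla v|^2 .
\]
Assume that $(1-2/p)^2<1/(1+\gamma)$. Then $\Re\D[u,\Xi'\circ u]\geq0$ for
$u\in V$ and $\Xi'(r)=r\,(\min(\max(r,1/R),R))^{p-2}$. As in \eqref{orl},
letting $R\to\infty$, we see that the form is $L^p$-dissipative, whether
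or not $m$ includes the surface measure. Theorem \ref{t:poisson} gives,
for the solution $Ph$ of the Dirichlet problem of elasticity,
\[
 \int_\Omega|\nabla(|Ph|^{p/2-1}Ph)|^2dx\leq
 C\int_\Omega|\nabla P(|h|^{p/2-1}h)|^2dx ,
\]
where $C$ depends only on $n$, $p$ and $\gamma$. Theorem \ref{t:heat} gives
the parabolic counterpart.

\medskip

\textbf{Example 2.} Let $X$ be any open set in $\R^n$ and $V$ any closed
subspace of $W^{1,2}(X;\C^N)$ containing $C_0^\infty$. Let
$\D[u,v]=\int\mathcal A\nabla u\cdot\overline{\nabla v}\,dx$, where
$\mathcal A$ is bounded and measurable and
$\Re\mathcal A\xi\cdot\overline\xi\geq c|\xi|^2$. The gradient of
$v-T_\mu v$ vanishes a.e. where $|v|\leq\mu$ and is bounded in norm by
$|\nabla v|$. Where $|v|>\mu$ we have
$|\nabla T_\lambda v|\leq(\lambda/\mu)|\nabla v|$. So \eqref{crit} holds
with $\e=1$ as soon as $T_\lambda V\subset V$. Therefore the form is
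$L^p$-dissipative for all $p$ near $2$ \emph{if and only if} the boundary
conditions, possibly nonlocal, are preserved by truncations. For the
Laplacian the latter property implies \eqref{bd}. In that case
contractivity in one $L^p$, $p\neq2$, implies contractivity in all $L^p$.

\medskip

\textbf{Example 3.} Let $\D$ be any nonnegative closed Hermitian form on
an open set in $\R^n$ with $C_0^\infty\subset V\subset
W^{3/2,2}_{\rm loc}$. The truncation of a test function may have a
gradient which jumps across a hyperplane, and then it does not belong to
$V$. By Theorem \ref{t:nec}, applied to $L+\omega$, the estimate
$\|e^{-tL}\|_{L^p\to L^p}\leq e^{\omega t}$, $t>0$, fails for every
$p\neq2$ and every $\omega\geq0$. For differential operators of order
greater than two this phenomenon is due to Langer and Maz'ya \cite{LM}.
Here the operator may be nonlocal, and nothing is required beyond the
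two inclusions for $V$.

\end{document}
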